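\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\ext}{\mathbf 1_{r>1}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Sedentism without a mobility gap -- stable hexagonal settlements at every diffusion ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Villages in flat farmland are often arranged almost hexagonally. Friesen, Hartig, Henn and Pelz proposed to explain this by a Turing instability between settlers and farmers, which requires the mobility ratio $d$ to exceed a threshold larger than one. We prove that their four interaction rules support such arrangements without any threshold. For every $d>0$, including equal mobilities, we construct smooth kinetics that obey the rules at every state and have a globally attracting equilibrium, but sustain stationary hexagonal patterns that are stable on the whole plane. For the same kinetics we find an asymptotically sharp stability criterion for all widely spaced lattices of settlements. Only lattices that are hexagonal up to a logarithmic distortion satisfy it.
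\end{abstract}

\section{Introduction}

Permanent settlement divided once uniform landscapes into places for living and places for farming. Where the land is flat and fertile, the result is often so regular that central place theory takes a hexagonal lattice of villages as its starting point \cite{christaller}. Friesen et al.\ \cite{friesen} suggested a dynamical origin. They described settlers and farmers by four interaction rules and argued qualitatively, following Turing \cite{turing}, that no pattern forms at equal mobilities, whereas hexagons form once the mobility ratio $d$ exceeds a value $d_{crit}>1$. A later study found the available demographic data insufficient to identify such a mechanism \cite{prokop}. It is therefore important to know what the rules themselves permit.

The same question arises throughout pattern formation. For two species, a linear Turing instability needs $d>1$, although the threshold can be close to one \cite{pearson}. The stability theory of planar spot patterns in the standard models assumes $d\gg1$ \cite{wei}. In that regime Iron et al.\ \cite{iron} found, by asymptotics and numerics, that the hexagonal lattice has the best stability threshold among Bravais lattices. Less is known at $d=1$. Vastano et al.\ \cite{vastano} observed one-dimensional steady patterns numerically, Weinberger \cite{weinberger} produced blow-up, and Ninomiya \cite{ninomiya} constructed unstable steady states arbitrarily close to a kinetically stable equilibrium. On convex domains, stable patterns are impossible for a single equation \cite{casten,matano} and for cooperative or two-species competitive systems \cite{kishimoto}. We know of no earlier proof of a stable stationary planar spot, or lattice of spots, in a two-species activator--inhibitor system with $d\le1$.

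Here we remove the condition on $d$ altogether, and we derive the hexagonal arrangement from stability. The proof borrows three ideas: stabilizing a spot by a non-local term \cite{wei}, building a nonlinearity around a prescribed linearization \cite{dancer}, and reducing distant spots to interacting particles \cite{ei,zelik,sandstede}. The main new step is to make a slow, rapidly decaying second species carry two non-local signals. One stabilizes a settlement, and the other turns the attraction between neighbouring settlements into repulsion.

\section{Model}

Let $c_1$ and $c_2$ be the probabilities of presence of settlers and farmers, with reaction terms $f_1$ and $f_2$. The rules of \cite{friesen} are:
\begin{itemize}
\item Settlers attract settlers: $\partial f_1/\partial c_1>0$.
\item Farmers attract settlers: $\partial f_1/\partial c_2>0$.
\item Settlers displace farmers: $\partial f_2/\partial c_1<0$.
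\item Farmers compete for land: $\partial f_2/\partial c_2<0$.
\end{itemize}
Write $u=c_1-\bar c_1$ for the surplus of settlers and $v=\bar c_2-c_2$ for the deficit of farmers relative to a uniform state. We consider
\begin{equation}\label{model}
u_t=\Delta u+au-B(v),\qquad v_t=d\,\Delta v+C(u)-qv,\qquad x\in\R^2,
\end{equation}
abbreviated as $U_t=D\Delta U+F(U)$ with $D=\operatorname{diag}(1,d)$. We call the kinetics \emph{admissible} if $a,q>0$ and $B,C$ are smooth, vanish at $0$, and have derivatives bounded between positive constants. Then
\[
\left(\frac{\partial f_i}{\partial c_j}\right)=\begin{pmatrix}a&B'\\-C'&-q\end{pmatrix},
\]
so the four rules hold at every state. Rescaling $U$ preserves admissibility and places any bounded solution in the range $0<c_i<1$.

For a lattice $\Lambda\subset\R^2$, let $\ell_1$ be a shortest nonzero vector. Let $\ell_2$ be a shortest vector independent of it, with $\ell_1\cdot\ell_2\le0$, and put $\ell_3=-\ell_1-\ell_2$. The lengths $r_i=|\ell_i|$ satisfy $r_1\le r_2\le r_3$, and they are equal exactly when $\Lambda$ is hexagonal.

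For a $\Lambda$-periodic steady state $U$, let $\cL_k=D\Delta+F'(U)$ act on locally square integrable functions with $Y(x+\ell)=e^{ik\cdot\ell}Y(x)$, where $|k\cdot\ell_1|,|k\cdot\ell_2|\le\pi$. Together these Bloch operators describe the linearization on the whole plane. The state is \emph{unstable} if some $\cL_k$ has an eigenvalue with positive real part. Following \cite{melinand}, it is \emph{diffusively stable} if two conditions hold. First, $\|e^{t\cL_k}\|\le Ke^{-\delta|k|^2t}$ for some $K,\delta>0$ and all $k$ and $t\ge0$. Second, the only spectrum of $\cL_0$ on the imaginary axis is the eigenvalue $0$, with two-dimensional generalized eigenspace spanned by $\partial_1U,\partial_2U$.

\begin{theorem}
For every $d>0$ there are admissible kinetics and a number $\nu>0$ with the following properties.
\begin{enumerate}
\item[(i)] Without diffusion, $U=0$ is globally asymptotically stable. With diffusion, it is linearly stable at every wavenumber.
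\item[(ii)] Equation \eqref{model} has a radial steady state $U_0$ whose components are positive and decrease strictly to zero. The spectrum of its linearization in $\Re\lambda\ge-\frac12$ consists of the translation eigenvalue $0$, with algebraic multiplicity two.
\item[(iii)] For every lattice with $r_1$ sufficiently large, there is a $\Lambda$-periodic steady state
\[
U_\Lambda=\sum_{\ell\in\Lambda}U_0(\cdot-\ell)+O(e^{-\nu r_1}).
\]
\item[(iv)] Put
\[
\Theta(\Lambda)=\frac{4}{3\nu r_1}\left(e^{\nu(r_2-r_1)}+e^{\nu(r_3-r_1)}\right).
\]
For each $\eta\in(0,1)$ there is $L_\eta$ such that, for all lattices with $r_1\ge L_\eta$, the state $U_\Lambda$ is diffusively stable if $\Theta\le1-\eta$ and unstable if $\Theta\ge1+\eta$.
\end{enumerate}
\end{theorem}

A hexagonal lattice of spacing $L$ has $\Theta=8/(3\nu L)$, so it is stable for every large $L$. Conversely, a stable lattice with large $r_1$ has $r_3-r_1\le\nu^{-1}\log r_1+O(1)$. In particular, widely spaced square and rectangular lattices are unstable.

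\begin{corollary}
For these kinetics, let $\Lambda$ be generated by $(L,0)$ and $(L/2,\sqrt3L/2)$, with $L$ large. Then $U_\Lambda$ is nonlinearly stable in the following senses.
\begin{enumerate}
\item[(a)] On every torus $\R^2/\Lambda'$ with $\Lambda'\subset\Lambda$, nearby solutions converge exponentially to a translate of $U_\Lambda$.
\item[(b)] On every rectangle $(0,mL/2)\times(0,n\sqrt3L/2)$, $m,n\in\mathbb N$, with no-flux conditions, $U_\Lambda$ is exponentially asymptotically stable.
\item[(c)] For $d=1$, perturbations on $\R^2$ that are small in $L^1\cap H^2\cap W^{2,4}$ decay uniformly, at the rate $O(t^{-1}\log t)$.
\end{enumerate}
\end{corollary}

We first design a linear operator (Steps 1 and 2), then read off the kinetics (Steps 3 and 4), and finally arrange the settlements in space (Steps 5 and 6). Throughout, $(r,\theta)$ are polar coordinates, $J_m,I_m,K_m$ are Bessel functions, and $G_\mu=K_0(\mu r)/2\pi$ is the kernel of $(\mu^2-\Delta)^{-1}$. We use Rouch\'e's theorem for operators \cite{gohberg}: if analytic Fredholm families $S,\tilde S$ satisfy $\|S^{-1}(\tilde S-S)\|<1$ on a contour, they have equally many points of non-invertibility inside it, counted with algebraic multiplicity.

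\paragraph{Step 1: One group with non-local feedback.}
Let $j_0\approx2.405$ and $j\approx3.832$ be the first positive zeros of $J_0$ and $J_1$. For $0<\rho<1$ and non-negative $p_0\in C_c^\infty(0,\rho)$, $p_1\in C_c^\infty(\rho,1)$, define on $H^2(\R^2)$
\[
Py(x)=p_0(r)\,y(0)+p_1(r)\,y(x/r),\qquad H^0_N=\Delta+j^2-N\ext,\qquad H=H^0_N-P.
\]

\begin{lemma}\label{one}
One can choose $\rho,p_0,p_1$ and $N>4j^2$ so that the spectrum of $H$ in $\Re\lambda\ge-1$ is a single real eigenvalue $\sigma$, with $|\sigma|<\frac14$ and algebraic multiplicity two. Its eigenfunctions are $\varphi(r)\cos\theta$ and $\varphi(r)\sin\theta$, and those of the adjoint are $\varphi^*(r)\cos\theta$ and $\varphi^*(r)\sin\theta$. They satisfy $\varphi>0$ on $(0,\infty)$, $\varphi'(0)>0$, $\int\varphi\varphi^*r\,dr>0$ and, for $r\ge1$,
\[
\varphi=\alpha K_1(\omega r),\qquad\varphi^*=\alpha^*K_1(\omega r),\qquad\omega^2=N+\sigma-j^2,\qquad\alpha>0>\alpha^*.
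\]
\end{lemma}

\begin{proof}
Let $H^0_\infty$ be $\Delta+j^2$ on the unit disc with Dirichlet conditions, and extend its resolvent by zero. For $0\le N\le\infty$ put $R_N(\lambda)=(\lambda-H_N^0)^{-1}$. For real $\lambda>j^2$, the maximum principle orders the kernels as $0\le R_\infty\le R_N\le R_0$. Write $R_N(\lambda)=R_N(|\lambda|)\,(|\lambda|-H^0_N)R_N(\lambda)$. Self-adjointness and $\|G_\mu\|_2=O(1/\mu)$ then give
\begin{equation}\label{large}
\|R_N(\lambda)y\|_2+\|R_N(\lambda)y\|_\infty=O(|\lambda|^{-1/2})\|y\|_2\qquad(\Re\lambda\ge-1,\ |\lambda|\to\infty),
\end{equation}
uniformly in $N$. Since $P$ is bounded from the supremum norm to $L^2$, the spectrum of $H_N^0-P$ in $\Re\lambda\ge-1$ lies in a bounded set that depends only on bounds for $\|p_0\|_2$ and $\|p_1\|_2$.

The eigenvalues of $H^0_\infty$ are $j^2-j_0^2<9$, with eigenfunction $J_0(j_0r)$, a double eigenvalue $0$, and numbers below $-11$. Subtracting $20J_0(j_0r)\,y(0)$ gives a block triangular operator, in which the first eigenvalue is lowered by $20$ and the others are unchanged. Only the double eigenvalue $0$ remains in $\Re\lambda\ge-1$. This stays true when $20J_0(j_0r)$ is replaced by a sufficiently $L^2$-close, non-negative $p_0\in C_c^\infty(0,1)$, by Rouch\'e's theorem and because only radial functions are affected. Fix such a $p_0$, then $\rho$, and then $p_1$ with
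\begin{equation}\label{pone}
\int_0^1p_1(r)J_1(jr)\,r\,dr>j|J_1'(j)|.
\end{equation}

Now let $N\to\infty$ at a fixed large real $\lambda$. Matching the radial solutions $I_0$ and $K_0$ at $r=1$ gives $R_N1=O(N^{-1/2})$ for $r\ge1$. The maximum principle extends this bound to $(R_N-R_\infty)1$ on the whole plane. Thus the kernel $(R_N-R_\infty)(x,\cdot)$ tends to zero in $L^1$ and is bounded in $L^3$, uniformly in $x$. By Schur's test and interpolation, $R_N\to R_\infty$ in norm from $L^2$ to $L^2\cap L^\infty$. In the same sense,
\[
(\lambda-H)^{-1}=R_N(I+PR_N)^{-1}\longrightarrow R_\infty(I+PR_\infty)^{-1}.
\]
The term $p_1$ drops out of the limit, since $R_\infty y$ vanishes on the unit circle.

For large $N$, the spectrum of $H$ in $\Re\lambda\ge-1$ therefore has total multiplicity two and tends to $0$. As $H$ is real and commutes with rotations and reflections, it consists of one real eigenvalue $\sigma$, which is simple in each of the sectors $\cos\theta$ and $\sin\theta$. After normalization, $\varphi\to J_1(jr)\mathbf 1_{r<1}$ uniformly, and by its differential equation also in $C^1[0,1]$.

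Outside the disc, $\varphi$ is a multiple of $K_1(\omega r)$. Hence $\varphi'(1)=-n_0\varphi(1)$ with $n_0=-\omega K_1'(\omega)/K_1(\omega)>0$. Since $\varphi'(1)\to jJ_1'(j)<0$, we get $\varphi(1)>0$. Together with the $C^1$ convergence, this proves the claims about $\varphi$.

The adjoint profile solves the local equation for $r\ne1$. It is continuous at $r=1$, where its derivative jumps by $\int p_1\varphi^*r\,dr$. We may thus take $\varphi^*=J_1(j'r)$ for $r\le1$, with $j'=(j^2-\sigma)^{1/2}\to j$. The jump condition reads
\[
n_0\varphi^*(1)=-j'J_1'(j')-\int_0^1p_1J_1(j'r)\,r\,dr.
\]
By \eqref{pone} this is negative for large $N$, so $\alpha^*<0$. Finally, $\int\varphi\varphi^*r\,dr\to\int_0^1J_1(jr)^2r\,dr>0$.
\end{proof}

\paragraph{Step 2: The farmers carry the feedback.}
Fix the data of Lemma \ref{one}. Let $\kappa$ be large, and put $\varepsilon=e^{-4\kappa}$ and $\gamma=e^{(2\rho-1)\kappa}$. Choose a smooth radial function $0\le\chi\le1$ that equals $0$ for $r\le1$ and $1$ for $r\ge1+\varepsilon$. Let $\zeta=\varepsilon^{-2}\zeta_1(x/\varepsilon)$, where $\zeta_1$ is a fixed smooth radial probability density, supported in the unit disc and constant near $0$. Define
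\begin{equation}\label{bc}
c=\kappa^2\chi+\varepsilon(1-\chi)+\gamma\zeta,\qquad b=N\chi+\varepsilon(1-\chi)+\frac{p_0+p_1}{G_\kappa*c}.
\end{equation}
Both functions are smooth, radial and positive. They are constant near $r=0$ and for $r\ge1+\varepsilon$. Consider the local operator
\[
\mathcal A(y,z)=\big(\Delta y+j^2y-bz,\ d(\Delta z-\kappa^2z+cy)\big).
\]
For $\Re\lambda\ge-2$ put $\mu=(\kappa^2+\lambda/d)^{1/2}$. Eliminating $z$ from $\lambda-\mathcal A$ gives the Schur complement
\[
S(\lambda)=\lambda-\Delta-j^2+T(\lambda),\qquad T(\lambda)y=b\,G_\mu*(cy).
\]
Its points of non-invertibility form the spectrum of $\mathcal A$ in this half-plane, with the same multiplicities.

\begin{lemma}\label{two}
As $\kappa\to\infty$, the operators $T(\lambda)$ are bounded on $L^2\cap L^\infty$, uniformly in $\Re\lambda\ge-2$. For bounded $\lambda$ in this half-plane, $T(\lambda)\to N\ext+P$ uniformly, in the norm of operators $H^2\to L^2$.
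\end{lemma}

\begin{proof}
Writing $G_\mu$ as the Laplace transform of the heat kernel shows that $|G_\mu|\le G_{\kappa'}$, where $\kappa'^2=\kappa^2-2/d$. For bounded $\lambda$ we have $\mu=\kappa+O(1/\kappa)$. Since $K_0(s)\sim\sqrt{\pi/2s}\,e^{-s}$, both $G_\mu/G_\kappa$ and $G_{\kappa'}/G_\kappa$ tend to $1$ on compact subsets of $\R^2\setminus\{0\}$. We treat the three terms of $b$ in turn.

For the term $N\chi$, the parts $\varepsilon(1-\chi)$ and $\gamma\zeta$ of $c$ contribute operators of norm $O(\varepsilon)$ and at most $e^{-2(1-\rho)\kappa+o(\kappa)}$. What remains is $N\chi\,\kappa^2G_\mu*(\chi y)$, which is uniformly bounded. The Fourier multiplier $\kappa^2/(\mu^2+|\xi|^2)$ tends to the identity in norm from $H^{1/4}$ to $L^2$. Moreover, $y\mapsto\ext y$ is bounded from $H^2$ to $H^{1/4}$, and $\|(\chi-\ext)y\|_2=O(\sqrt\varepsilon)\|y\|_\infty$. This term therefore tends to $N\ext$.

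The term $\varepsilon(1-\chi)$ is supported in $r\le2$. It contributes $O(\varepsilon+\varepsilon\gamma|\log\varepsilon|)\|y\|_\infty$, which tends to zero.

For the last term, let $x$ lie in the support of $p_0+p_1$. The three parts of $c$ contribute
\[
e^{-\kappa(1-r)+o(\kappa)},\qquad O(\varepsilon),\qquad e^{\kappa(2\rho-1-r)+o(\kappa)}
\]
to $(G_\kappa*c)(x)$, and likewise to $(G_{\kappa'}*c)(x)$. On the support of $p_0$ we have $r<\rho$, so the third contribution dominates exponentially. On the support of $p_1$ we have $r>\rho$, so the first dominates. All but an exponentially small fraction of the first comes from any fixed neighbourhood of $x/r$, the unique nearest point of $\{|x'|\ge1\}$. These statements are uniform on the two compact supports.

It follows that $(G_{\kappa'}*c)/(G_\kappa*c)\to1$ there, which gives the uniform bound. The unit ball of $H^2$ is uniformly bounded and equicontinuous. Hence, uniformly on this ball, $G_\mu*(cy)/(G_\kappa*c)$ tends to $y(0)$ on the support of $p_0$ and to $y(x/r)$ on the support of $p_1$.
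\end{proof}

By Lemma \ref{two} and \eqref{large} with $N=0$, the operator $S(\lambda)$ is invertible for $\Re\lambda\ge-1$ outside a bounded set independent of $\kappa$. On bounded sets, $S(\lambda)\to\lambda-H$ in norm. Apply Rouch\'e's theorem on the whole space and in the sectors $\cos\theta$ and $\sin\theta$. For large $\kappa$, the spectrum of $\mathcal A$ in $\Re\lambda\ge-1$ is then a single real eigenvalue $\sigma_\kappa\to\sigma$, of multiplicity two and simple in each sector. From now on $\mu$ is evaluated at $\lambda=\sigma_\kappa$.

Write the eigenvector and adjoint eigenvector in the first sector as
\[
(y,z)=(\varphi_\kappa,\psi_\kappa)\cos\theta,\qquad(y^*,z^*)=(\varphi^*_\kappa,\psi^*_\kappa)\cos\theta.
\]
The functions $y$ and $y^*$ span the kernel and cokernel of $S(\sigma_\kappa)$ in this sector. By norm convergence, we can normalize them so that $y\to\varphi\cos\theta$ in $H^2$ and $y^*\to\varphi^*\cos\theta$ in $L^2$. Lemma \ref{two} bounds $\Delta y$ in $L^\infty$, so $y$ also converges in $C^1_{loc}$. Further, $z=G_\mu*(cy)$ and $z^*=-d^{-1}G_\mu*(by^*)$. Cauchy's formula gives $S'(\sigma_\kappa)\to I$, and so
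\begin{equation}\label{pair}
\langle y^*,y\rangle+\langle z^*,z\rangle=\langle y^*,S'(\sigma_\kappa)y\rangle\longrightarrow\pi\int\varphi\varphi^*r\,dr>0.
\end{equation}

Now set
\[
a=j^2-\sigma_\kappa,\qquad q=d\kappa^2+\sigma_\kappa=d\mu^2,\qquad A=\begin{pmatrix}a&-N\\d\kappa^2&-q\end{pmatrix}.
\]
For $r\ge1+\varepsilon$ we have $\mathcal A-\sigma_\kappa=D\Delta+A$. The eigenvalues $\nu^2<\tilde\nu^2$ of $-D^{-1}A$ solve $(s+a)(s-\mu^2)+N\kappa^2=0$. They are real for large $\kappa$, with $\nu\to\omega$ and $\tilde\nu\to\infty$. The vectors
\[
\mathbf e=\Big(1,\frac{\kappa^2}{\mu^2-\nu^2}\Big),\qquad\mathbf e^*=\Big(1,\frac{-N}{d(\mu^2-\nu^2)}\Big)
\]
satisfy $A\mathbf e=-\nu^2D\mathbf e$, $A^{T}\mathbf e^*=-\nu^2D\mathbf e^*$ and $\mathbf e^*\cdot D\mathbf e\to1$. For $r\ge1+\varepsilon$,
\begin{equation}\label{tails}
(\varphi_\kappa,\psi_\kappa)=\alpha_\kappa K_1(\nu r)\mathbf e+K_1(\tilde\nu r)\tilde{\mathbf e},\qquad
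(\varphi^*_\kappa,\psi^*_\kappa)=\alpha^*_\kappa K_1(\nu r)\mathbf e^*+K_1(\tilde\nu r)\tilde{\mathbf e}^*.
\end{equation}
Here $\tilde{\mathbf e},\tilde{\mathbf e}^*$ lie in the corresponding eigenspaces for $\tilde\nu^2$, so $\tilde{\mathbf e}^*\cdot D\mathbf e=0$.

In $L^2(r>2)$, the normalized function $K_1(\tilde\nu r)$ tends weakly to zero. The $L^2$ convergence of $y$ and $y^*$ therefore gives $\alpha_\kappa\to\alpha$ and $\alpha^*_\kappa\to\alpha^*$. Uniform convergence then shows that the second term of $\varphi_\kappa$ tends to zero at $r=2$. Since $K_1(\tilde\nu r)/K_1(\nu r)$ decreases, $\varphi_\kappa>0$ for $r\ge2$. Positivity on $(0,2]$ follows from $C^1$ convergence. The maximum principle for $(\mu^2-\Delta)z=cy$ in the half-plane $x_1>0$ gives $\psi_\kappa>0$. Thus, for large $\kappa$,
\begin{equation}\label{signs}
\varphi_\kappa,\psi_\kappa>0\ \text{on }(0,\infty),\qquad\alpha_\kappa>0>\alpha_\kappa^*,\qquad\mathbf e^*\cdot D\mathbf e>0,\qquad\tilde\nu>2\nu.
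\end{equation}

\paragraph{Step 3: The kinetics and a single settlement.}
Put
\[
U_0(r)=(u_0,v_0)(r)=\int_r^\infty(\varphi_\kappa,\psi_\kappa)(s)\,ds.
\]
Both components have negative derivative for $r>0$. We can therefore define $B$ and $C$ on their ranges by
\[
B(0)=C(0)=0,\qquad B'(v_0(r))=b(r),\qquad C'(u_0(r))=d\,c(r).
\]
These functions are smooth and are affine near the ends of their intervals. With $(u_\varepsilon,v_\varepsilon)=U_0(1+\varepsilon)$, they satisfy
\begin{equation}\label{linear}
B(v)=Nv\quad(v\le v_\varepsilon),\qquad C(u)=d\kappa^2u\quad(u\le u_\varepsilon),
\end{equation}
which also serves as their definition for negative arguments. Extend $C$ affinely to the right. The extension of $B$ beyond $v_0(0)$ is chosen in Step 4.

By construction, $\cL:=D\Delta+F'(U_0)$ equals $\mathcal A-\sigma_\kappa$, and $\cL\,\partial_iU_0=0$. Hence $D\Delta U_0+F(U_0)$ has zero gradient. It vanishes at infinity, so $U_0$ is a steady state. Step 2 gives its spectrum, which proves (ii).

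\paragraph{Step 4: The uniform state.}
Equilibria of the kinetics correspond to zeros of $h(u)=au-B(C(u)/q)$. Since $Nd\kappa^2/q\to N>4j^2$, we have $h(u)\ge a|u|$ for $u<0$.

For $0<u\le u_0(1)$, monotonicity and \eqref{linear} give
\[
B(C(u)/q)\ge\min\Big\{\frac{Nd\kappa^2}{q}\min(u,u_\varepsilon),\ Nv_\varepsilon\Big\}.
\]
The first entry exceeds $au$ for large $\kappa$, because $u_\varepsilon/u_0(1)\to1$. So does the second, because $u_0(1)-u_\varepsilon\to0$ and
\[
Nv_\varepsilon-au_\varepsilon=\Delta u_0(1+\varepsilon)=-(\varphi_\kappa'+\varphi_\kappa/r)(1+\varepsilon)\longrightarrow\alpha\omega K_0(\omega)>0.
\]
Thus $h<0$ on this interval.

For larger $u$ we use the second steady equation. Since $\int\mu^2G_\mu=1$, it gives
\[
C(u_0(1))-qv_0(0)=\int_{\R^2}\mu^2G_\mu(x)\big[C(u_0(1))-C(u_0(r))\big]\,dx.
\]
The bracket equals $d\int_1^rc\,\varphi_\kappa$. It is positive for $r>1$, and the region $2<r<3$ contributes at least $e^{-2\kappa-o(\kappa)}$. The bracket is $O(\varepsilon)$ for $\varepsilon\le r\le1$ and $O(\gamma)$ for $r<\varepsilon$. The unit disc therefore contributes only $O(\varepsilon+\gamma\kappa^2\varepsilon^2|\log\varepsilon|)=O(e^{-4\kappa})$. Hence $v_1:=C(u_0(1))/q>v_0(0)$ for large $\kappa$.

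We now fix $\kappa$ so large that all the preceding statements hold and $q>a>0$. Extend $B'$ smoothly and positively, making it a constant on $[(v_0(0)+v_1)/2,\infty)$. Since $\inf C'>0$, a sufficiently large constant gives $h(u)\le-au$ for all $u\ge u_0(1)$.

The kinetics are now admissible, $0$ is their only equilibrium, and $|F(U)|\to\infty$ as $|U|\to\infty$. For every $k$, the matrix $A-|k|^2D$ has negative trace and determinant $d(|k|^2+\nu^2)(|k|^2+\tilde\nu^2)>0$, so it is stable. Finally, $\operatorname{div}F=a-q<0$. By the theorem of Hartman and Olech \cite{hartman}, a unique, locally asymptotically stable zero of a planar $C^1$ field is globally asymptotically stable if the divergence is non-positive and the field is bounded away from zero near infinity. This proves (i).

\paragraph{Step 5: Lattices of settlements.}
The kinetics are now fixed. All further estimates refer to $r_1\to\infty$ and are uniform in the lattice. An annulus of radius $s$ and width one contains $O(1+s/r_1)$ lattice points. Therefore
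\begin{equation}\label{sums}
\sum_{|\ell|\ge s}(|\ell|/r_1)^2e^{-\nu|\ell|}=O(e^{-\nu s})\qquad(r_1\le s\le2r_1),
\end{equation}
and the same holds for any other fixed decay rate.

Write $F(U)=AU+\cN(U)$ and $\Omega=\{r<2\}$. Let $\Gamma_\lambda$ be the kernel of $(\lambda-D\Delta-A)^{-1}$. The spectrum of $D\Delta+A$ is the essential spectrum of $\cL$. Hence $\Gamma_\lambda$ exists and decays exponentially, uniformly on compact subsets of $\Re\lambda\ge-\frac12$. For small $\lambda$ it is a matrix combination of two kernels $G$, whose rates depend analytically on $\lambda$ and equal $\nu,\tilde\nu$ at $\lambda=0$.

We look for an even function $U\in C(\bar\Omega)$ with
\begin{equation}\label{fix}
U(x)=\sum_{\ell\in\Lambda}\int_\Omega\Gamma_0(x-x'-\ell)\,\cN(U(x'))\,dx'.
\end{equation}
With the term $\ell=0$ alone, $U_0$ is a solution. The linearization is $I-\Gamma_0V_0$, where $V_0=\cN'(U_0)$. It is a compact perturbation of the identity, with kernel spanned by the odd functions $\Phi_i=\partial_iU_0$, so it is invertible on even functions. The other terms and their derivatives in $U$ are $O(e^{-\nu r_1})$. The implicit function theorem gives a locally unique solution $U_\Lambda=U_0+O(e^{-\nu r_1})$.

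The right side of \eqref{fix} extends $U_\Lambda$ periodically, with the estimate stated in (iii). Outside $\Omega+\Lambda$ its components are at most those of $U_0(2)+o(1)$, so $\cN(U_\Lambda)=0$ there by \eqref{linear}. Thus $U_\Lambda$ is a steady state, which proves (iii).

Put $V_\Lambda=\cN'(U_\Lambda)$. Factoring $\lambda-D\Delta-A$ out of $\lambda-\cL_k$ and restricting to $\Omega$ identifies the eigenvalues in $\Re\lambda\ge-\frac12$, with multiplicity, with the points where $I-\cK(\lambda,k)$ is not invertible on $L^2(\Omega)$. Here
\[
\cK(\lambda,k)Y(x)=\sum_{\ell\in\Lambda}e^{ik\cdot\ell}\int_\Omega\Gamma_\lambda(x-x'-\ell)V_\Lambda(x')Y(x')\,dx'.
\]
These eigenvalues are uniformly bounded, since $D\Delta$ is self-adjoint and non-positive and $F'$ is bounded. Also $\cK(\lambda,k)\to\Gamma_\lambda V_0$ uniformly in $k$ and in bounded $\lambda$. By (ii) and Rouch\'e's theorem, each $\cL_k$ has exactly two eigenvalues in $\Re\lambda\ge-\frac12$, and they tend to zero.

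\begin{lemma}\label{three}
Let $\vartheta=\min(1,r_1|k|)$. There is a constant $w_0>0$ such that, with $W(x)=w_0K_0(\nu|x|)$, these two eigenvalues differ by $O(\vartheta^2e^{-3\nu r_1/2})$ from those of the real symmetric matrix $-M_*(k)$, where
\[
M_*(k)=\sum_{\ell\in\Lambda\setminus\{0\}}(1-\cos k\cdot\ell)\,\nabla^2W(\ell).
\]
\end{lemma}

\begin{proof}
Let $\Psi_1,\Psi_2$ be the adjoint null vectors of $\cL$ with $\langle\Psi_i,\Phi_l\rangle=\delta_{il}$. The cokernel of $I-\Gamma_0V_0$ is spanned by the functionals $\langle\Psi_i,V_0\,\cdot\,\rangle$. Choose odd functions $Z_i,X_i$ on $\Omega$ with $\langle\Psi_i,V_0Z_l\rangle=\langle X_i,\Phi_l\rangle=\delta_{il}$.

When $E=\cK(\lambda,k)-\Gamma_0V_0$ is small, the system
\[
(I-\cK(\lambda,k))Y=m_1Z_1+m_2Z_2,\qquad\langle X_i,Y\rangle=\xi_i
\]
has a unique solution $(Y,m)$ for each $\xi\in\mathbb C^2$. Write $m=M(\lambda,k)\xi$. The small eigenvalues are the zeros of $\det M$. The matrix $M$ is a fixed analytic function of $E$, with
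\begin{equation}\label{LS}
M_{il}=-\langle\Psi_i,V_0E\Phi_l\rangle+O(\|E\|^2).
\end{equation}
As operators on $\R^2$, we have $\partial_\lambda\Gamma_\lambda=-\Gamma_\lambda^2$ and $\langle\Psi_i,V_0\Gamma_0^2V_0\Phi_l\rangle=\langle\Psi_i,\Phi_l\rangle$. Consequently
\begin{equation}\label{dl}
M(\lambda,k)=M(0,k)+\lambda\big(I+O(|\lambda|)+O(e^{-\nu r_1/2})\big).
\end{equation}

The two null vectors $\partial_iU_\Lambda$ give $M(0,0)=0$. The reflection $x\mapsto-x$ gives $M(\lambda,-k)=M(\lambda,k)$. At $\lambda=0$, the $k$-derivatives of $E$ of order $n\le2$ are $O(r_1^ne^{-\nu r_1})$ by \eqref{sums}. We subtract from \eqref{LS} its value at $k=0$, and use $V_\Lambda-V_0=O(e^{-\nu r_1})$ and $\Gamma_0V_0\Phi_l=\Phi_l$. This yields
\begin{equation}\label{Mk}
M_{il}(0,k)=\sum_{\ell\ne0}(1-\cos k\cdot\ell)\,\langle\Psi_i,V_0\Phi_l(\cdot-\ell)\rangle+O(\vartheta^2e^{-2\nu r_1}).
\end{equation}
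The sine terms cancel because the pairing is even in $\ell$. The factor $\vartheta^2$ appears because the remainder is $O(e^{-2\nu r_1})$, is even in $k$, vanishes at $k=0$, and has second derivatives $O(r_1^2e^{-2\nu r_1})$.

It remains to evaluate the pairing. By \eqref{tails}, for $x\in\Omega$,
\[
\Phi_l(x-\ell)=f(x)\,\mathbf e+O(e^{-\tilde\nu|\ell|}),\qquad f(x)=\frac{\alpha_\kappa}{\nu}\,\partial_l\big[K_0(\nu|x-\ell|)\big].
\]
Since $\Delta f=\nu^2f$, we have $V_0f\mathbf e=\cL(f\mathbf e)$ on $\Omega$, and the $\cos\theta$ component of $f$ is $\frac2\nu I_1(\nu r)\partial_1f(0)$. By \eqref{pair}, $\Psi_1$ is a negative multiple of $(y^*,z^*)$, because $\Phi_1=-(y,z)$. Its slow tail is therefore $\beta K_1(\nu r)\cos\theta\,\mathbf e^*$ with $\beta>0$, by \eqref{signs}. Green's formula on $\Omega$, the relation $\tilde{\mathbf e}^*\cdot D\mathbf e=0$ and the Wronskian $K_1(s)I_1'(s)-K_1'(s)I_1(s)=1/s$ give
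\[
\langle\Psi_i,V_0f\mathbf e\rangle=\frac{2\pi\beta}{\nu}\,(\mathbf e^*\cdot D\mathbf e)\,\partial_if(0).
\]
The pairing in \eqref{Mk} is thus $\partial_i\partial_lW(\ell)+O(e^{-2\nu|\ell|})$, with $w_0=2\pi\beta\alpha_\kappa\nu^{-2}\,\mathbf e^*\cdot D\mathbf e>0$.

In particular $M(0,k)=O(\vartheta^2e^{-\nu r_1})$, and by \eqref{dl} the two eigenvalues are of the same order. For $\lambda$ of this order,
\[
M(\lambda,k)=\lambda I+M_*(k)+O(\vartheta^2e^{-3\nu r_1/2}).
\]
Since $M_*$ is symmetric, $\|(\lambda+M_*)^{-1}\|$ is the reciprocal distance from $\lambda$ to the spectrum of $-M_*$. Rouch\'e's theorem completes the proof.
\end{proof}

\paragraph{Step 6: Selection of the hexagonal arrangement.}
The Hessian $\nabla^2W(\ell)$ has an eigenvalue $w(|\ell|)>0$ along $\ell$ and an eigenvalue $-g(|\ell|)<0$ across it, where
\[
w(r)\sim\mathrm{const}\cdot r^{-1/2}e^{-\nu r},\qquad g(r)\sim\frac{w(r)}{\nu r}.
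\]
Write $w_i=w(r_i)$ and $g_i=g(r_i)$ for $i=1,2,3$.

Suppose first that $\nu(r_3-r_1)\ge2\log r_1$, so that $\Theta\to\infty$. Choose $k\cdot\ell_1=\pi$ and $k\cdot\ell_2=0$. Only vectors $m\ell_1+n\ell_2$ with $m$ odd contribute to $M_*$. Since $2|\ell_1\cdot\ell_2|\le r_1^2$, all of them except $\pm\ell_1$ have length at least $\min(r_3,3r_1)$. By \eqref{sums}, their total contribution is $O(w_1r_1^{-2})=o(g_1)$. Hence $M_*$ has an eigenvalue $-(4+o(1))g_1$, and $U_\Lambda$ is unstable by Lemma \ref{three}.

Now suppose that $\nu(r_3-r_1)<2\log r_1$. The angles between the $\ell_i$ tend to $120^\circ$, and every nonzero lattice vector other than the $\pm\ell_i$ is longer than $\frac32r_1$. For a real unit vector $\xi$, put $x_i=\xi\cdot\ell_i/r_i$ and $s_i=4\sin^2(k\cdot\ell_i/2)$. The sum $s_1+s_2+s_3$ is comparable to $\vartheta^2$, and
\[
\xi\cdot M_*\xi=Q(\xi)+O(\vartheta^2e^{-3\nu r_1/2}),\qquad Q(\xi)=\sum_{i=1}^3s_i\big(w_ix_i^2-g_i(1-x_i^2)\big).
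\]
This error and the error in Lemma \ref{three} are both $o(w_3\vartheta^2)$ and $o(g_1\vartheta^2)$. Moreover,
\begin{equation}\label{theta}
g_1(w_2^{-1}+w_3^{-1})=\big(\tfrac34+o(1)\big)\Theta.
\end{equation}

If $\Theta\ge1+\eta$, take $\xi\perp\ell_1$, so that $x_2^2,x_3^2\to\frac34$. Choose $k\cdot\ell_2=\tau/w_2$ and $k\cdot\ell_3=\tau/w_3$. As $\tau\to0$, \eqref{theta} gives
\[
\frac{Q(\xi)}{g_1s_1}\longrightarrow\frac{1+o(1)}{\Theta}-1\le-\frac\eta3.
\]
For these $k$, $s_1$ is comparable to $\vartheta^2$. Lemma \ref{three} therefore gives instability.

If $\Theta\le1-\eta$, put $\delta=\eta/16$. When all $|x_i|\ge\delta$, we have $Q(\xi)\ge(\delta^2-o(1))\sum s_iw_i$. Otherwise $|x_i|<\delta$ for some $i$, and the other two indices $l,m$ satisfy $x_l^2,x_m^2\ge\frac34-2\delta$. The relation $\ell_1+\ell_2+\ell_3=0$ implies $\sqrt{s_i}\le\sqrt{s_l}+\sqrt{s_m}$. By the Cauchy--Schwarz inequality,
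\[
s_ig_i\le g_i(w_l^{-1}+w_m^{-1})(s_lw_l+s_mw_m)\le\big(\tfrac34+o(1)\big)\Theta\,(s_lw_l+s_mw_m).
\]
The last step uses \eqref{theta} and the fact that $w_i(w_l^{-1}+w_m^{-1})$ is largest for $i=1$. Thus $Q(\xi)\ge\frac\eta2(s_lw_l+s_mw_m)$, while $s_l+s_m\ge\frac13(s_1+s_2+s_3)$. In both cases $Q(\xi)$ is at least a positive multiple of $w_3\vartheta^2$, with a constant depending only on $\eta$. By Lemma \ref{three}, for each such lattice the spectrum of $\cL_k$ lies in $\Re\lambda\le-\delta'|k|^2$ for some $\delta'>0$. At $k=0$, the translations account for both small eigenvalues.

To obtain the semigroup bound, fix the lattice and conjugate $\cL_k$ by $e^{ik\cdot x}$. This gives an analytic family of sectorial operators on periodic functions. Away from $k=0$, the bound follows by compactness. The same applies near $k=0$ on the spectral subspace for $\Re\lambda<-\frac12$. On the remaining two-dimensional subspace, the operator is an analytic matrix $L(k)$ with $L(0)=0$. Its linear term vanishes, because the kernel and adjoint kernel at $k=0$ are odd, whereas $k\cdot\nabla$ reverses parity. So $L(k)=O(|k|^2)$, and unitary triangularization gives
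\[
\|e^{tL(k)}\|\le\big(1+O(t|k|^2)\big)e^{-\delta'|k|^2t}=O(e^{-\delta'|k|^2t/2}).
\]
This proves (iv) and completes the proof of the theorem.\hfill$\square$

\begin{proof}[Proof of the corollary]
On a torus only finitely many $k$ occur. The spectrum therefore consists of the semisimple eigenvalue $0$, whose eigenspace is tangent to the manifold of translates, and a part lying strictly in the left half-plane. These are the hypotheses of the principle of linearized stability for manifolds of equilibria \cite{pruess}, which gives (a).

By local uniqueness in \eqref{fix}, $U_\Lambda$ is even in each coordinate. With periodicity, this gives the no-flux conditions on the rectangles in (b). An eigenfunction on such a rectangle extends by reflection to an even eigenfunction on a torus as in (a). The translation modes are odd, so the eigenvalue $0$ is absent, and (b) follows.

For systems with equal diffusion coefficients, Melinand and Rodrigues prove that diffusive stability implies the decay stated in (c). This is their theorem on subcritical perturbations, applied with zero initial phase \cite{melinand}.
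\end{proof}

\section{Discussion}

We have shown that the four rules of \cite{friesen} are compatible with stable hexagonal settlement patterns at every mobility ratio. The patterns are diffusion-driven in a strong sense, since without movement every state returns to the same equilibrium. Yet the two groups may be equally mobile, or the farmers may be arbitrarily slower than the settlers. Consequently, a regular arrangement of villages does not by itself indicate a Turing instability or a difference in mobility, even if all four rules are accepted. The hexagonal geometry has a separate cause. Repulsion along a row of settlements tends to buckle the row, and the other two families of neighbours prevent this only when they are almost equally close. The threshold $\Theta=1$ expresses this balance.

The result has limits. The kinetics are constructed for the given $d$, contain very steep and very flat responses, and are not fitted to data. The theorem does not say that all kinetics obeying the rules behave in this way. Because the uniform state is stable, a finite disturbance is needed to found settlements, and no particular spacing is selected. Finally, the criterion compares widely spaced lattices with one settlement per cell. Extending it to general arrangements, and testing its logarithmic tolerance against observed settlement patterns, are natural next steps.

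\end{document}
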